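\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Att}{\mathscr{A}}

\begin{document}

\title{Uniform attractors for wave equations with nonlinear damping:\\
a proof by one high-frequency estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Sun, Cao and Duan on the uniform
attractor of a wave equation with nonlinear damping, critical nonlinearity and
a force that need not be translation compact. Asymptotic compactness comes from
one Gronwall inequality for the high-frequency energy of a single solution,
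averaged over the frequency cutoff. This step uses no differences of solutions,
no weak limits and no contractive functions. The description of the attractor
by kernel sections is obtained under the same hypotheses as its existence.

{\bf Keywords:} Wave equation; Nonlinear damping; Critical exponent; Uniform
attractor; Yosida approximation.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded smooth domain. This paper concerns the
equation
\begin{equation}\label{eq}
u_{tt}+h(u_t)-\Delta u+f(u)=g(x,t),\qquad x\in\Omega,\ t>\tau,
\end{equation}
with the boundary and initial conditions
\begin{equation}\label{bc}
u|_{\partial\Omega}=0,\qquad
(u,u_t)|_{t=\tau}=y_\tau\in X:=H_0^1(\Omega)\times L^2(\Omega).
\end{equation}
The hypotheses are those of Sun, Cao \& Duan \cite{SCD}. The damping
$h\in C^1(\R)$ satisfies
\begin{gather}
h(0)=0,\qquad h\text{ is strictly increasing},\qquad
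\liminf_{|s|\to\infty}h'(s)>0,\label{h1}\\
|h(s)|\le C(1+|s|^p)\quad\text{for some }p\in[1,5).\label{h2}
\end{gather}
The nonlinearity $f\in C^1(\R)$ may have critical growth:
\begin{equation}\label{f}
|f'(s)|\le C(1+s^2),\qquad \liminf_{|s|\to\infty}\frac{f(s)}{s}>-\lambda_1,
\end{equation}
where $\lambda_1$ is the lowest Dirichlet eigenvalue of $-\Delta$. For the
force we assume
\begin{gather}
g\in L^\infty(\R;L^2(\Omega)),\label{g1}\\
\sup_{t\in\R}\int_t^{t+1}\!\!\int_\Omega|\partial_tg|^r\,dx\,ds<\infty
\quad\text{for some }r>\tfrac65.\label{g2}
\end{gather}
The main result of \cite{SCD} says that under \eqref{h1}--\eqref{g2} the problem
has a uniform attractor which is compact in $X$. If moreover
$g\in W^{1,\infty}(\R;L^2(\Omega))$, it is shown there that the attractor is a
union of kernel sections.

For translation compact forces, the theory of uniform attractors is presented
in Chepyzhov \& Vishik \cite{CV}. For the autonomous equation with nonlinear
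damping, see \cite{CL,Fe,Kh2,Na}. Two methods are closest to the present
problem. The first, due to Chueshov \& Lasiecka \cite{CL} and Khanmamedov
\cite{Kh1,Kh2}, is the one used in \cite{SCD,SCD2}. One estimates the difference
of two solutions, shows by iterated weak limits that the remainder is a
``contractive function'', and extracts a Cauchy sequence by a diagonal argument.
The second is the energy method of Ball \cite{Ba}, in which one constructs a
weak limit trajectory and compares energy equalities. Zelik \cite{Ze} extended
it to forces that are not translation compact, with linear damping. Lasiecka \&
Narciso \cite{LN} adapted it to an autonomous equation whose damping has
two-sided quintic bounds.

Our purpose is to replace these limiting arguments by an a priori estimate. Put
$P=(I-\eps\Delta)^{-1}$ and $Q=I-P$. We take the usual multiplier
$2u_t+\kappa u$ and apply $Q$ to it. This gives a differential inequality for a
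high-frequency energy $K_\eps$, for two reasons.
\begin{itemize}
\item The damping keeps its sign, because $\int_\Omega h(Pv)\,Qv\,dx\ge0$.
\item Up to the time derivative of a small quantity, the critical term is
bounded by $C\eps\,\partial_\eps K_\eps$. This need not be small for a given
$\eps$, but its integral against $d\eps/\eps$ is bounded by the total energy.
It therefore disappears when we average over $\eps$.
\end{itemize}

Several ingredients are borrowed. The sign in the first item is classical for
monotone operators (cf.\ \cite{BS}); it is a regularized form of the multiplier
$-\Delta u_t$ used for strong solutions \cite{Li}. Averaging over scales is a
standard form of the pigeonhole principle. Compactness through small high modes
is the idea of \cite{MWZ,LWZ}, which was regarded in \cite{SCD} as not
applicable to \eqref{eq}. The use of the primitive of $f$ comes from
\cite{Ba,Kh2}, and the integration by parts in the forcing term from
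\cite{SCD}. Our contribution is the estimate of Proposition \ref{key} and its
use in Theorem \ref{crit}, which we have not found in the literature. Apart from
textbook analysis, the only result quoted without proof is the well-posedness
of \eqref{eq}--\eqref{bc}.

Section 2 fixes the terminology, and Section 3 proves the two standard facts on
attractors that we need. Section 4 contains the averaging argument. In Section 5
we treat the wave equation and obtain the main results, Theorems \ref{main}
and \ref{structure}.

\section{Preliminaries}

We write $|\cdot|_k$ for the norm of $L^k(\Omega)$, and $(\cdot,\cdot)$ for the
integral of a product or the duality between $H^{-1}$ and $H_0^1$. The norm of
$y=(u,v)\in X$ is given by $\|y\|^2=|\nabla u|_2^2+|v|_2^2$. The conjugate
exponent of $k$ is $k'$.

Let a group $\{T(s)\}_{s\in\R}$ act on a set $\Sigma$. We consider maps
$U_\sigma(t,\tau):X\to X$, for $\sigma\in\Sigma$ and $t\ge\tau$, such that
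$U_\sigma(\tau,\tau)=I$ and
\[
U_\sigma(t,s)U_\sigma(s,\tau)=U_\sigma(t,\tau),\qquad
U_\sigma(t+s,\tau+s)=U_{T(s)\sigma}(t,\tau).
\]
They are called a \emph{family of processes}. For $B\subset X$ and $t\ge0$ the
set
\[
W_\Sigma(t)B=\bigcup_{\sigma\in\Sigma}U_\sigma(\tau+t,\tau)B
\]
does not depend on $\tau$, and
$W_\Sigma(t+s)B\subset W_\Sigma(t)W_\Sigma(s)B$.

\begin{definition}[see \cite{CV,SCD}]
In (i)--(iii), $B$ ranges over all bounded subsets of $X$.
\begin{enumerate}
\item[(i)] A set $B_0$ is \emph{uniformly absorbing} if
$W_\Sigma(t)B\subset B_0$ for all $t$ beyond some time $t_B$.
\item[(ii)] A set is \emph{uniformly attracting} if each of its
$\eta$-neighborhoods is uniformly absorbing. The \emph{uniform attractor}
$\Att_\Sigma$ is the smallest closed uniformly attracting set.
\item[(iii)] The family is \emph{uniformly asymptotically compact} if every
sequence $x_n\in W_\Sigma(t_n)B$ with $t_n\to\infty$ is precompact.
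\item[(iv)] The \emph{kernel} $\mathcal K_\sigma$ is the set of bounded maps
$y:\R\to X$ with $y(t)=U_\sigma(t,\tau)y(\tau)$ for all $t\ge\tau$. Its
\emph{sections} are $\mathcal K_\sigma(s)=\{y(s):y\in\mathcal K_\sigma\}$.
\end{enumerate}
\end{definition}

\section{Abstract results}

Both results of this section are known \cite{CV,SCD}. We include their proofs
for completeness.

\subsection{Existence}

\begin{theorem}\label{abs1}
A uniformly asymptotically compact family with a bounded uniformly absorbing set
$B_0$ has a compact uniform attractor. It consists of the limits of all
convergent sequences $x_n\in W_\Sigma(t_n)B_0$ with $t_n\to\infty$.
\end{theorem}

\begin{proof}
Let $\Att$ be this set of limits. It lies in every closed uniformly attracting
set. If $B$ is bounded, $t_n\to\infty$ and $x_n\in W_\Sigma(t_n)B$, then
$x_n\in W_\Sigma(t_n-t_B)B_0$ for large $n$, so a subsequence converges to a
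point of $\Att$. Hence $\Att$ is uniformly attracting. Given $a_n\in\Att$,
choose $t_n\ge n$ and $x_n\in W_\Sigma(t_n)B_0$ with $\|a_n-x_n\|\le1/n$. Then
$a_n$ too has a subsequence converging in $\Att$, so $\Att$ is compact.
\end{proof}

\subsection{Structure}

\begin{theorem}\label{abs2}
Suppose in addition that $\Sigma$ is a compact metric space and that
$(x,\sigma)\mapsto U_\sigma(t,\tau)x$ is continuous for all $t\ge\tau$. If
$\Sigma_0\subset\Sigma$ is dense and translation invariant, then
\[
\Att_{\Sigma_0}=\Att_\Sigma=\bigcup_{\sigma\in\Sigma}\mathcal K_\sigma(s)
\qquad\text{for every }s\in\R.
\]
\end{theorem}

\begin{proof}
By continuity, $W_{\Sigma_0}(t)B$ is dense in $W_\Sigma(t)B$. So the two
families have the same uniformly attracting sets, and the same attractor. If
$y\in\mathcal K_\sigma$, then $y(s)\in W_\Sigma(t)y(\R)$ for all $t\ge0$, whence
$y(s)\in\Att_\Sigma$.

Conversely, write $x\in\Att_\Sigma$ as $\lim U_{\sigma_n}(s,s-t_n)x_n$ with
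$x_n\in B_0$ and $t_n\to\infty$. Along a diagonal subsequence,
$\sigma_n\to\sigma$ and
\[
U_{\sigma_n}(s-k,s-t_n)x_n\to\xi_k\in\Att_\Sigma,\qquad k=0,1,2,\dots
\]
By continuity $U_\sigma(s-k,s-k-1)\xi_{k+1}=\xi_k$. Thus
$y(t)=U_\sigma(t,s-k)\xi_k$, $t\ge s-k$, defines a complete trajectory with
$y(s)=x$. Taking $k$ large shows that $y(t)\in B_0$ for each $t$, so
$y\in\mathcal K_\sigma$.
\end{proof}

\section{A criterion for uniform asymptotic compactness}

Let $A=-\Delta$ with domain $D(A)=H^2\cap H_0^1$, eigenvalues $\lambda_j$ and
orthonormal eigenfunctions $e_j$. For $\eps>0$ put
\[
P=(I+\eps A)^{-1},\qquad Q=I-P=\eps AP.
\]
Acting on both components, $P$ is a compact operator on $X$. For $y=(u,v)\in X$
let $y_j^2=\lambda_j(u,e_j)^2+(v,e_j)^2$, and define
\begin{align*}
K_\eps(y)&=(\nabla u,\nabla Qu)+(v,Qv)
=\sum_j\frac{\eps\lambda_j}{1+\eps\lambda_j}\,y_j^2,\\
b_\eps(y)&=\eps\big(|APu|_2^2+|\nabla Pv|_2^2\big)
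=\sum_j\frac{\eps\lambda_j}{(1+\eps\lambda_j)^2}\,y_j^2.
\end{align*}
The series show that $K_\eps$ is nondecreasing in $\eps$, that
$b_\eps=\eps\,\partial_\eps K_\eps$, and that
\begin{equation}\label{K}
\|y-Py\|^2\le K_\eps(y)\le\|y\|^2,\qquad
\int_0^\infty b_\eps(y)\,\frac{d\eps}{\eps}=\|y\|^2.
\end{equation}
They also give $|Qu|_2\le\sqrt\eps\,|\nabla u|_2$ and
$|\nabla Qu|_2\le|\nabla u|_2$. Interpolating between $L^2$ and $L^6$, we get
\begin{equation}\label{small}
|Qu|_m\le C\eps^\theta|\nabla u|_2\qquad\text{for }2\le m<6,\quad
\theta=\frac{6-m}{4m}>0.
\end{equation}

\begin{theorem}\label{crit}
Let a family of processes have a bounded uniformly absorbing set $B_0$, and let
$\theta>0$. Suppose that for each $\delta>0$ there are $\kappa,L>0$ such that
every trajectory $y(t)=U_\sigma(t,0)y(0)$ which stays in $B_0$ for $t\ge0$
satisfies
\begin{equation}\label{hyp}
K_\eps(y(t))\le\delta+L\Big(e^{-\kappa t}+\eps^\theta
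+\int_0^te^{-\kappa(t-s)}b_\eps(y(s))\,ds\Big)
\end{equation}
for all $t\ge0$ and $0<\eps\le1$. Then the family is uniformly asymptotically
compact.
\end{theorem}

\begin{proof}
Let $\|y\|\le R$ on $B_0$ and let $0<\eps_0<1$. Average \eqref{hyp} over
$(\eps_0,1)$ with respect to $d\eps/\eps$. The monotonicity of $K_\eps$ and
\eqref{K} give
\[
K_{\eps_0}(y(t))\le\delta+Le^{-\kappa t}
+\frac{L}{|\log\eps_0|}\Big(\frac1\theta+\frac{R^2}{\kappa}\Big).
\]
Fix $\eps_0$ so that the last term is at most $\delta$. Trajectories from a
bounded set $B$ stay in $B_0$ after the time $t_B$. So for all large $t$, by
\eqref{K}, the set $W_\Sigma(t)B$ lies within $\sqrt{3\delta}$ of the precompact
set $(I+\eps_0A)^{-1}B_0$. As $\delta$ is arbitrary, every sequence
$x_n\in W_\Sigma(t_n)B$ with $t_n\to\infty$ is totally bounded.
\end{proof}

\section{Application to the wave equation}

\subsection{Setting}

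From now on \eqref{h1}--\eqref{g2} are assumed. We fix
\[
m=\max\{p+1,r'\}\in[2,6)
\]
and take $\theta$ from \eqref{small}. The following properties of $h$ are known
\cite{Fe,Kh1,SCD}.

\begin{lemma}\label{lemh}
For every $\delta>0$ there is $\kappa\in(0,1]$ such that
\begin{equation}\label{mono}
(h(a)-h(b))(a-b)\ge\kappa\,(|a-b|^2-\delta)\qquad\text{for all }a,b\in\R.
\end{equation}
Moreover,
\begin{equation}\label{diss}
s^2+|h(s)|^{m'}\le C(1+h(s)s)\qquad\text{for all }s\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta=\sqrt\delta$. By \eqref{h1}, $c=\inf_s(h(s+\eta)-h(s))>0$. If
$a-b\ge\eta$, then
$h(a)-h(b)\ge c\lfloor(a-b)/\eta\rfloor\ge c(a-b)/(2\eta)$. If $|a-b|<\eta$, the
right side of \eqref{mono} is negative. This proves \eqref{mono}, and the case
$b=0$ gives the bound for $s^2$. Finally, by \eqref{h2},
$|h(s)|^{m'}=|h(s)|\,|h(s)|^{1/(m-1)}\le C|h(s)|(1+|s|)\le C(1+h(s)s)$.
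\end{proof}

Let $\Sigma_0$ be the set of time translates of $g$, and let $\Sigma$ be its
weak-$*$ closure in $L^\infty(\R;L^2)$. Then $\Sigma$ is compact, metrizable and
translation invariant. Since $m'\le r$, weak lower semicontinuity gives a
constant $M$ with
\begin{equation}\label{sig}
|\sigma(t)|_2\le M,\qquad\int_t^{t+1}|\sigma_t|_{m'}^{m'}\,ds\le M
\qquad(\sigma\in\Sigma,\ t\in\R).
\end{equation}
Here we use the representative of $\sigma$ that is continuous in $L^{m'}$.
Convergence in $\Sigma$ entails local weak convergence of the time derivatives
in $L^r$, and their weak-$*$ convergence if $g\in W^{1,\infty}(\R;L^2)$. So
$\Sigma$ is the symbol space used in \cite{SCD}, in both cases considered there.

Put $F(s)=\int_0^sf$ and $E(y)=\frac12\|y\|^2+\int_\Omega F(u)\,dx$. By
\eqref{f}, there is $\mu\in[0,\lambda_1)$ such that $f(s)s$ and $2F(s)$ are at
least $-\mu s^2-C$. Hence, for some $c>0$,
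\begin{equation}\label{E}
c\|y\|^2-C\le E(y)\le C(1+\|y\|^4),\qquad
|\nabla u|_2^2+(f(u),u)\ge c|\nabla u|_2^2-C.
\end{equation}
Differential inequalities below are meant in integrated form, over every
compact time interval.

\begin{theorem}[well-posedness; see \cite{CEL,CL,Li}]\label{wp}
For $\sigma\in L^\infty(\R;L^2)$ and $y_\tau\in X$, problem
\eqref{eq}--\eqref{bc} with force $\sigma$ has a unique generalized solution
$y=(u,u_t)\in C([\tau,\infty);X)$, that is, a locally uniform limit of strong
solutions. The function $D(t)=(h(u_t),u_t)\ge0$ is locally integrable, the
equation holds in $L^1_{loc}([\tau,\infty);H^{-1})$, and
\begin{equation}\label{en}
\frac{d}{dt}E(y)+D\le(\sigma,u_t).
\end{equation}
If $\tilde y$ is a solution with force $\tilde\sigma$, then
\begin{equation}\label{diff}
\frac12\frac{d}{dt}\|y-\tilde y\|^2\le
\big(\sigma-\tilde\sigma-f(u)+f(\tilde u),\,u_t-\tilde u_t\big).
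\end{equation}
\end{theorem}

This is the standard theorem on locally Lipschitz perturbations of a maximal
monotone operator, here $(u,v)\mapsto(-v,Au+h(v))$. The inequalities are
immediate for strong solutions. They pass to the limit by Fatou's lemma, and the
equation does so by \eqref{diss}. The maps $U_\sigma(t,\tau)y_\tau=y(t)$,
$\sigma\in\Sigma$, form a family of processes.

We shall use the product rule $(a,w)'=(a_t,w)+(a,w_t)$ for $a=u_t$ and for
$a\in\Sigma$, with $w\in C(H_0^1)\cap C^1(L^2)$. In both cases
$a\in L^\infty_{loc}(L^2)$ and $a_t\in L^1_{loc}(H^{-1})$, so the rule follows
by truncating the eigenfunction expansion of $w$.

\subsection{Bounded uniformly absorbing set}

We argue on unit time intervals, in the spirit of Nakao \cite{Na}.

\begin{theorem}\label{absorb}
The family $\{U_\sigma(t,\tau)\}$, $\sigma\in\Sigma$, has a bounded uniformly
absorbing set $B_0$.
\end{theorem}

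\begin{proof}
Write $E(t)=E(y(t))$. The constants in this proof do not depend on the solution
or on $\sigma$. By \eqref{diss}, $(\sigma,u_t)\le\frac12D+C$, so \eqref{en}
gives
\begin{equation}\label{en2}
E(t)+\frac12\int_s^tD\le E(s)+C(t-s),\qquad \tau\le s\le t.
\end{equation}
It suffices to find $C_*$ such that
\begin{equation}\label{drop}
E(t+1)\le\max\{E(t)-1,\;C_*\}.
\end{equation}
Indeed, iteration and \eqref{en2} then give
$E(t)\le\max\{E(\tau)-(t-\tau),C_*\}+C$, and the theorem follows from \eqref{E}.

To prove \eqref{drop}, take $t=0$ and suppose that $E(1)>E(0)-1$. Then
$\int_0^1D\le C$ by \eqref{en2}. Put
\[
\phi(t)=\sin\pi t,\qquad J=\int_0^1\phi^2\|y\|^2dt,\qquad
N=\max_{[0,1]}\|y\|.
\]
Testing the equation with $\phi^2u$ gives
\[
\int_0^1\phi^2\big(|\nabla u|_2^2+(f(u),u)-|u_t|_2^2\big)dt
=\int_0^1\big(2\phi'u_t+\phi\sigma-\phi h(u_t),\,\phi u\big)dt.
\]
By \eqref{diss}, $\int_0^1|u_t|_2^2\,dt\le C$, and the first factor on the right
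is bounded in $L^{6/5}(\Omega\times(0,1))$. Also
$\int_0^1|\phi u|_6^6\,dt\le CN^4J$. With \eqref{E} we get
$J\le C+CN^{2/3}J^{1/6}$, and hence $J\le C(1+N^{4/5})$.

Choose $s\in[0,1]$ with $\|y(s)\|^2\le2J$. By \eqref{E}, \eqref{en2} and our
supposition,
\[
cN^2\le E(0)+C\le E(1)+C\le E(s)+C\le C(1+J^2)\le C(1+N^{8/5}).
\]
So $N$ is bounded by a constant, and therefore so is $E(1)$.
\end{proof}

\begin{remark}
The corresponding proof in the arXiv version of \cite{SCD}, which follows
Haraux, uses an inequality $(f(u),u)\ge c\int_\Omega F(u)-C$ with $c>0$. This is
not a consequence of \eqref{f}. For example, $f(s)=s^3\sin^2(\log(1+s^2))$ has
zeros $s_k$ with $F(s_k)\to\infty$. The proof above needs no such inequality.
\end{remark}

\subsection{Uniform asymptotic compactness}

The following estimate is the core of the paper.

\begin{proposition}\label{key}
Let $\delta>0$, and let $\kappa$ be as in \eqref{mono}. If a solution with
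$\sigma\in\Sigma$ stays in $B_0$ for $t\ge0$, then for all $t\ge0$ and
$0<\eps\le1$
\begin{equation}\label{tail}
K_\eps(y(t))\le2\delta|\Omega|+C\Big(e^{-\kappa t}+\frac{\eps^\theta}{\kappa}
+\int_0^te^{-\kappa(t-s)}b_\eps(y(s))\,ds\Big).
\end{equation}
The constant $C$ does not depend on $\delta,\eps,t,\sigma$ or the solution.
\end{proposition}

\begin{proof}
Put $z=Pu$ and $w=Qu=u-z=\eps Az$, and abbreviate
\[
K=K_\eps(y),\qquad b=b_\eps(y)=\eps\big(|Az|_2^2+|\nabla z_t|_2^2\big).
\]
Both $u$ and $z$ are bounded in $H_0^1\subset L^6$, and
$|w|_m\le C\eps^\theta$ by \eqref{small}.

{\it Step 1. The multipliers.} The operators $P:H^{-1}\to H_0^1$ and
$AP:L^2\to L^2$ are bounded and symmetric. Hence $z_t=Pu_t\in C(D(A))$ is an
admissible test function, and
\[
\frac12\frac{d}{dt}\big(\|y\|^2-K\big)+(h(u_t),z_t)+(f(u),z_t)=(\sigma,z_t).
\]
Subtract this from \eqref{en}. Since $\frac{d}{dt}\int_\Omega F(z)=(f(z),z_t)$
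and $(\sigma,w_t)=\frac{d}{dt}(\sigma,w)-(\sigma_t,w)$, we obtain
\begin{multline}\label{m1}
\frac{d}{dt}\Big[\frac K2+\int_\Omega\big(F(u)-F(z)\big)-(\sigma,w)\Big]
+(h(u_t),w_t)\\
\le(f(u)-f(z),z_t)-(\sigma_t,w).
\end{multline}
Testing the equation with $w$, and using $(\nabla u,\nabla w)=K-(u_t,w_t)$,
gives
\begin{equation}\label{m2}
\frac{d}{dt}(u_t,w)+K=2(u_t,w_t)+\big(\sigma-f(u)-h(u_t),\,w\big).
\end{equation}
Define
\[
\Phi=K+2\int_\Omega\big(F(u)-F(z)\big)-2(\sigma,w)+\kappa(u_t,w).
\]
As $|F(u)-F(z)|\le C(1+|u|^3+|z|^3)|w|$, we have
$|\Phi-K|\le C|w|_2\le C\eps^\theta$. Twice \eqref{m1} plus $\kappa$ times
\eqref{m2} reads
\begin{multline}\label{m3}
\Phi'+\kappa K\le2\big[\kappa(u_t,w_t)-(h(u_t),w_t)\big]+2(f(u)-f(z),z_t)\\
+\big(\kappa\sigma-\kappa f(u)-\kappa h(u_t)-2\sigma_t,\,w\big).
\end{multline}

{\it Step 2. The three terms on the right.} Since $z_t\in D(A)\subset L^\infty$,
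we have $h(z_t)\in H_0^1$ and
\[
(h(z_t),w_t)=\eps(h(z_t),Az_t)=\eps\int_\Omega h'(z_t)|\nabla z_t|^2\ge0.
\]
Therefore, by \eqref{mono},
\[
(h(u_t),w_t)\ge\big(h(u_t)-h(z_t),\,u_t-z_t\big)
\ge\kappa|w_t|_2^2-\kappa\delta|\Omega|.
\]
Also $(u_t,w_t)=|w_t|_2^2+\eps|\nabla z_t|_2^2\le|w_t|_2^2+b$. So the square
bracket in \eqref{m3} is at most $\kappa\delta|\Omega|+b$.

For the critical term, H\"older's inequality with exponents $3,2,6$ gives
\[
|(f(u)-f(z),z_t)|\le C\,|1+u^2+z^2|_3\,|w|_2\,|z_t|_6
\le C\eps\,|Az|_2\,|\nabla z_t|_2\le Cb.
\]

The last term of \eqref{m3} is at most $C\eps^\theta\ell(t)$, where
$\ell=1+|h(u_t)|_{m'}+|\sigma_t|_{m'}$. By \eqref{diss}, \eqref{sig} and
\eqref{en2}, $\int_t^{t+1}\ell\le C$ for all $t\ge0$.

{\it Step 3. Gronwall's lemma.} We have shown that
\[
\Phi'+\kappa\Phi\le2\kappa\delta|\Omega|+Cb+C\eps^\theta\ell.
\]
Multiply by $e^{\kappa t}$ and integrate. Since $|\Phi(0)|\le C$,
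$|\Phi-K|\le C\eps^\theta$ and
$\int_0^te^{-\kappa(t-s)}\ell(s)\,ds\le C/\kappa$, we obtain \eqref{tail}.
\end{proof}

\subsection{Existence of the uniform attractor}

\begin{theorem}\label{main}
Under \eqref{h1}--\eqref{g2}, the family of processes $\{U_\sigma(t,\tau)\}$,
$\sigma\in\Sigma$, generated by \eqref{eq}--\eqref{bc} is uniformly
asymptotically compact. It has a uniform attractor $\Att_\Sigma$ which is
compact in $H_0^1(\Omega)\times L^2(\Omega)$.
\end{theorem}

\begin{proof}
Theorem \ref{absorb} and Proposition \ref{key} are the hypotheses of Theorem
\ref{crit}. Now apply Theorem \ref{abs1}.
\end{proof}

\begin{remark}
As noted in \cite{SCD}, Theorem \ref{main} remains true if \eqref{g2} is
replaced by translation compactness of $g$ in $L^2_{loc}(\R;L^2)$. Our proof
covers this case, with $m=p+1$. Theorem \ref{absorb} did not use \eqref{g2}.
Write $\sigma=\sigma^1+\sigma^2$, where $\sigma^1(t)$ is the mean of $\sigma$
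over $[t,t+\eta]$. Then $\sigma^1$ satisfies \eqref{sig} with $M=M(\eta)$, and
$\omega(\eta)=\sup_{\sigma,t}\int_t^{t+1}|\sigma^2|_2\,ds\to0$ as $\eta\to0$. In
\eqref{m1}, integrate by parts only the term $(\sigma^1,w_t)$. The term
$(\sigma^2,w_t)$ adds at most $C\omega(\eta)/\kappa$ to \eqref{tail}, with $C$
independent of $\eta$. This is below $\delta$ for small $\eta$, so Theorem
\ref{crit} still applies.
\end{remark}

\subsection{Structure of the uniform attractor}

\begin{lemma}\label{cont}
For $t\ge\tau$, the map $(x,\sigma)\mapsto U_\sigma(t,\tau)x$ is continuous from
$X\times\Sigma$ to $X$ with its norm topology.
\end{lemma}

\begin{proof}
Let $x_n\to x$ in $X$ and $\sigma_n\to\sigma$ in $\Sigma$. By \eqref{en2}, the
corresponding solutions $y_n$ and $y$ are uniformly bounded on a given interval
$[\tau,\tau_1]$. Put $\rho_n=\sigma_n-\sigma$ and $d_n=u_n-u$. Since
$|f(u_n)-f(u)|_2\le C|\nabla d_n|_2$, inequality \eqref{diff} gives
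\[
\|y_n(t)-y(t)\|^2\le\|x_n-x\|^2+2\int_\tau^t(\rho_n,\partial_td_n)
+C\int_\tau^t\|y_n-y\|^2.
\]
By Gronwall's lemma, it is enough to show that the middle term tends to zero
uniformly on $[\tau,\tau_1]$. We split it by $I=P+Q$:
\[
\int_\tau^t(\rho_n,\partial_td_n)=\int_\tau^t(P\rho_n,\partial_td_n)
+\Big[(\rho_n,Qd_n)\Big]_\tau^t-\int_\tau^t(\partial_t\rho_n,Qd_n).
\]
By \eqref{small} and \eqref{sig}, its absolute value is at most
$C\max_{[\tau,\tau_1]}|P\rho_n|_2+C\eps^\theta$. For fixed $\eps$, the sequence
$P\rho_n$ is bounded in
$L^\infty(\tau,\tau_1;D(A))\cap W^{1,m'}(\tau,\tau_1;H_0^1)$ and tends weakly to
zero. By the Arzel\`a--Ascoli theorem it tends to zero in
$C([\tau,\tau_1];L^2)$. Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

Theorems \ref{abs2} and \ref{main} and Lemma \ref{cont} now give the second main
result.

\begin{theorem}\label{structure}
Under \eqref{h1}--\eqref{g2}, and in particular when
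$g\in W^{1,\infty}(\R;L^2(\Omega))$,
\[
\Att_{\Sigma_0}=\Att_\Sigma=\bigcup_{\sigma\in\Sigma}\mathcal K_\sigma(s)
\qquad\text{for every }s\in\R.
\]
\end{theorem}

\end{document}
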